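\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Fact}{Fact}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title{A Generic Transformation for Optimal Global Repair in Partial MDS and Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a group of a locally repairable code (LRC) loses more nodes than its local parities can restore, the repair must draw on the other groups. Holzbaur \textit{et al.} (IEEE Trans. Inform. Theory, 2021) constructed partial MDS (PMDS) codes that carry out such a repair within a punctured MDS code, and left open how to use the surviving local parities. In this paper, we solve this problem. For distance-optimal LRCs with groups of $n$ nodes, $r$ local parities per group and $s<n-r$ global parities, we derive a lower bound on the repair bandwidth that holds also for nonlinear codes. We then give a generic transformation that attains the bound for one chosen failure pattern, and keeps all correctable patterns and all previously installed repair schemes. As two applications, we show that 1) for $n\ge 2(r+s)$, any scalar linear PMDS code or distance-optimal LRC can be converted, over the same field, into an array code with optimal repair bandwidth and access for every pattern that the original code corrects, and 2) for length $N$, a node in a group with $r+1$ failures can be optimally rebuilt with sub-packetization level $(r+s)s^{\lceil N/s\rceil}$. In the latter case each intact group sends $n/(r+s)$ times the node size instead of $(n-r)/s$.
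\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo} families of erasure codes have been developed to make node repair cheaper. Minimum storage regenerating (MSR) codes \cite{Dimakis} are MDS array codes with the smallest possible \textit{repair bandwidth}, the amount of data sent by the helper nodes. Some of them also minimize the \textit{rebuilding access}, the amount of data read. Locally repairable codes (LRCs) \cite{Gopalan,Kamath,TamoBarg} instead reduce the number of helpers. Their $N=\mu n$ nodes form $\mu$ groups of size $n$, each group satisfies $r$ local parity checks, and $s$ global checks protect the whole codeword. LRCs that correct every erasure pattern permitted by this structure are called partial MDS (PMDS) or maximally recoverable codes \cite{Blaum,GHJY}.

The usual way of combining the two families is to make each local code an MSR code \cite{Kamath,Rawat,Holzbaur}. This does not help once a group has lost $r+1$ nodes, which is when repair becomes expensive. For that case, Holzbaur, Puchinger, Yaakobi and Wachter-Zeh \cite{Holzbaur} constructed \textit{globally MSR} PMDS codes, which become MSR codes after any $r$ nodes are deleted from every group. A node is then rebuilt with bandwidth
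\begin{equation}\label{eq:old}
\frac{n-r-1}{s}+(\mu-1)\frac{n-r}{s},
\end{equation}
in units of the node size. This scheme ignores $r$ working nodes in each intact group. How to exploit them, notably when $r+1$ nodes of one group fail and all other nodes survive, was left open in \cite{Holzbaur}. In related work, Gligoroski \textit{et al.} \cite{Gligoroski} observed that global parities may reduce the bandwidth even for one failure, and Cai \textit{et al.} \cite{Cai} studied the global repair of Tamo--Barg codes when traffic inside a group is free. To the best of our knowledge, the minimum total bandwidth has not been determined for either the single failure or the $r+1$ failures.

In this paper, we show that for $n>r+s$ the optimum in the open case is
\begin{equation}\label{eq:new}
\frac{n-r-1}{s}+(\mu-1)\frac{n}{r+s}.
\end{equation}
This is strictly smaller than \eqref{eq:old}, and the ratio tends to $s/(r+s)$ as $n$ and $\mu$ grow. More generally, for $n\ge2(r+s)$ we determine the minimum bandwidth for rebuilding \textit{any} correctable set of failed nodes. It is the value of a linear program with one variable per group. A single array code attains all these values, reads only what it sends, and needs no larger field than the scalar code from which it is built.

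Our method comes from the generic transformations for MDS codes of Li, Tang and Tian \cite{LTT} and Li, Tang and Hollanti \cite{LTH}. Their idea is to take several instances of a code and couple them, so that chosen nodes gain optimal repair while the existing repair schemes survive. The step can then be iterated. For LRCs, coupling the symbols of the failed nodes is not enough for our purpose, since the saving in \eqref{eq:new} arises in groups with no failure. We therefore attach $s$ \textit{virtual nodes} to each group, holding its contribution to the global checks, and treat them as additional targets of the transformation.

Several other ingredients are borrowed. Our coupling acts in one direction, as in the piggybacking framework \cite{Piggyback} and the optimal-access codes of \cite{YeBarg}. One round per failure pattern was used for cooperative repair in \cite{YeBargCoop}. Local parities have also been used to lower the bandwidth of a different operation, the conversion of one LRC into another \cite{Maturana,ShiFang}.

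Section II fixes the model. Section III contains the lower bound, the transformation and the proofs of its properties. Section IV gives the two applications and compares them with earlier work, and Section V concludes the paper.

\section{Preliminaries}

We write $[i,j)=\{i,\ldots,j-1\}$, which is empty if $j\le i$, and $x^+=\max\{x,0\}$. Throughout,
\[
\mu\ge2,\qquad r,s\ge1,\qquad n>r+s,\qquad N=\mu n,\qquad K=\mu(n-r)-s .
\]
The nodes are partitioned into groups $\Gamma_0,\ldots,\Gamma_{\mu-1}$ of size $n$.

An \textit{LRC} with \textit{sub-packetization level} $\alpha$ is a set of $q^{K\alpha}$ words in $(\F_q^\alpha)^N$ such that any $n-r$ nodes of a group determine the whole group. It is \textit{scalar} if $\alpha=1$. A set $X$ of nodes is \textit{correctable} if the nodes outside $X$ determine the codeword. The LRC is \textit{distance-optimal} if every set of $r+s$ nodes is correctable, which is the most allowed by the Singleton-type bound \cite{Gopalan,Kamath}. It is \textit{PMDS} if every $X$ with $\sum_g(|X\cap\Gamma_g|-r)^+\le s$ is correctable. PMDS codes are distance-optimal.

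\begin{Fact}\label{fact:pattern}
In a distance-optimal LRC, a set with at most $r+s$ nodes in one group and at most $r$ nodes in each other group is correctable.
\end{Fact}
Indeed, the other groups are restored locally, after which at most $r+s$ erasures remain.

A \textit{repair task} is a pair $(F,E)$ of disjoint sets of nodes. The nodes in $F\ne\emptyset$ have failed and are to be rebuilt. The nodes in $E$ are unavailable but need not be rebuilt, and we require $|E\cap\Gamma_g|\le r$ for all $g$. All other nodes are \textit{helpers}. The case $E=\emptyset$ is the repair of a whole erasure pattern. Let
\[
h_g=|F\cap\Gamma_g|,\qquad r_g=r-|E\cap\Gamma_g|,\qquad d_g=n-h_g-|E\cap\Gamma_g| ,
\]
so that group $g$ has $d_g$ helpers. In a repair scheme, each helper sends a function of its content to a repair center, which must recover the nodes in $F$. A helper whose function takes $q^{\alpha\beta}$ values has \textit{download} $\beta\in[0,1]$. The bandwidth of the scheme is the sum of the downloads.

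Our constructions start from a scalar linear distance-optimal LRC $\C_0$ over $\F_q$, called the \textit{base code}. By Fact \ref{fact:pattern}, any $n-r$ nodes of a group lie in an information set, so each local code is an $[n,n-r]$ MDS code. Hence $\C_0$ is defined by $N-K$ independent checks
\begin{equation}\label{eq:base}
L_g\bc_g=\mathbf 0\quad(g\in[0,\mu)),\qquad \sum_gG_g\bc_g=\mathbf 0 .
\end{equation}
Here $\bc_g\in\F_q^n$ is the content of group $g$, $G_g$ is an $s\times n$ matrix, and $L_g$ is an $r\times n$ matrix in which any $r$ columns are independent.

The $\alpha$ coordinates of a node are indexed by \textit{layers}. In layer $a$, we extend $\bc_g(a)$ to $\bz_g(a)=(\bc_g(a),\bv_g(a))\in\F_q^{n+s}$. The vector $\bv_g(a)$ holds the symbols of the $s$ virtual nodes of group $g$, which are not stored. Consider the equations
\begin{align}
\begin{pmatrix}L_g&0\\ G_g&-I_s\end{pmatrix}\bz_g(a)+\pi_g(a)&=\mathbf 0,\label{eq:group}\\
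\sum_g\bv_g(a)&=\mathbf 0,\label{eq:tie}
\end{align}
for all $g$ and $a$. Suppose that the layers are totally ordered and that $\pi_g(a)\in\F_q^{r+s}$ is a linear function of the vectors $\bz_g(a')$ with $a'>a$. Then the stored parts $\bc$ of the solutions form an array code, which we call a \textit{lift} of $\C_0$. The base code is itself a lift, with one layer and $\pi_g=\mathbf 0$.

The transformation will preserve repair schemes of the following kind. A family $(R_g)$ of sets of layers is a \textit{closed plan} for $(F,E)$ if the following holds. Whenever an array $\bz$
\begin{itemize}
\item satisfies \eqref{eq:group} for all $g$ and all $a\in R_g$, and \eqref{eq:tie} for all $a$, and
\item vanishes at the helpers of each group $g$ in the layers of $R_g$,
\end{itemize}
it vanishes at $F$ in all layers, and $\bz_g(a)=\mathbf 0$ for all $g$ and all $a\in R_g$. Apply this to the difference of two codewords. It shows that $F$ can be rebuilt when each helper in group $g$ reads and sends its symbols in the layers of $R_g$. The download and the access of that helper are both $|R_g|/\alpha$.

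\section{A Generic Transformation for Locally Repairable Codes}

In this section, we begin with a small example. We then bound the possible downloads, and give a transformation that realizes any rational choice of downloads permitted by the bound.

\subsection{An Example $[8,5]$ PMDS Code}

Let $\mu=2$, $n=4$ and $r=s=1$, and let $\lambda_0,\ldots,\lambda_3$ be the elements of $\F_4$. Denote the symbols of the two groups by $x_i$ and $y_i$. The base code has the checks $\sum_ix_i=0$, $\sum_iy_i=0$ and $\sum_i\lambda_ix_i+v=0$, where $v=\sum_i\lambda_iy_i$ is the virtual symbol of the second group. Take two instances, marked by superscripts, and replace the check $\sum_iy_i^{(0)}=0$ by
\[
\sum_iy_i^{(0)}+v^{(1)}=0 .
\]
The new code is PMDS, since instance $1$ can be decoded before instance $0$.

Suppose that $x_0$ and $x_1$ are lost. The four symbols $y_i^{(0)}$ give $v^{(0)}$ by definition, and they give $v^{(1)}$ by the modified check. With the four symbols stored at $x_2$ and $x_3$, we obtain two independent equations for $x_0^{(l)},x_1^{(l)}$ in each instance $l$. Thus $8$ symbols are read, as in \eqref{eq:new}, whereas \eqref{eq:old} corresponds to $10$.

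\subsection{A Key Bound}

For a task $(F,E)$, let $\mathcal P(F,E)$ be the set of all $(\beta_0,\ldots,\beta_{\mu-1})\in[0,1]^\mu$ such that
\begin{equation}\label{eq:key}
(r_g+s)\beta_g\ \ge\ h_g+\sum_{j\ne g}(h_j-r_j\beta_j)^+\qquad\text{for all }g .
\end{equation}
A sum of positive parts is the largest of the sums over all subsets of its terms, so $\mathcal P(F,E)$ is a rational polytope. When it is nonempty, define
\begin{equation}\label{eq:B}
B(F,E)=\min_{\beta\in\mathcal P(F,E)}\ \sum_gd_g\beta_g .
\end{equation}

\begin{Theorem}\label{thm:bound}
Let $(F,E)$ be a task with $n-h_g\ge r+s$ for all $g$. For any distance-optimal LRC and any repair scheme, linear or not, the average downloads $\beta_g$ of the helpers in the groups satisfy \eqref{eq:key}. In particular, the bandwidth is at least $B(F,E)$.
\end{Theorem}
\begin{proof}
Let $Q=q^\alpha$. Fix a group $g$ and a set $A$ of other groups, and put $h=h_g+\sum_{j\in A}h_j$. The hypothesis says that $d_j\ge r_j+s$ for all $j$. Hence we can choose a set $T$ of helpers with $r_g+s$ members in group $g$ and $r_j$ members in each group $j\in A$. Let $X$ consist of $T$ and of the nodes of $F\cup E$ in these groups. Then $X$ has $r+s+h_g$ nodes in group $g$ and $r+h_j$ nodes in each group $j\in A$.

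A group outside $A\cup\{g\}$ takes at most $Q^{n-r}$ values. So the nodes outside $X$ take at most $Q^{\mu(n-r)-s-h}=Q^{K-h}$ values, and there are $Q^h$ codewords that agree outside $X$. Suppose that two of them produce the same messages from $T$. The center then receives the same data in both cases, so they agree on $F$. Since $X\setminus F$ is correctable by Fact \ref{fact:pattern}, they are equal. Therefore the downloads from $T$ sum to at least $h$.

Averaging over all choices of $T$ gives
\[
(r_g+s)\beta_g+\sum_{j\in A}r_j\beta_j\ \ge\ h_g+\sum_{j\in A}h_j .
\]
Taking $A=\{j\ne g:h_j>r_j\beta_j\}$ yields \eqref{eq:key}.
\end{proof}

\subsection{A Generic Transformation}\label{sec:trans}

The input is a lift $\C_1$ of $\C_0$ with $\alpha'$ layers, a \textit{target task} $(F,E)$ such that $F\cup E$ is correctable in $\C_0$, and a rational point $\beta\in\mathcal P(F,E)$. Put
\[
\delta_g=(h_g-r_g\beta_g)^+,\qquad t_g=(h_g-r_g)^+\le\delta_g .
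\]
We call group $g$ \textit{dependent} if $\delta_g>0$, and \textit{self-sufficient} otherwise. The set $X_g=(F\cup E)\cap\Gamma_g$ has $r+h_g-r_g$ nodes. The transformation has three steps.

\subsection*{\textbf{Step 1: GENERATING $w$ instances of $\C_1$}}

Choose a positive integer $w$ for which $b_g=w\beta_g$ and $u=\frac ws\sum_g\delta_g$ are integers, and take $w$ instances of $\C_1$. Layer $a$ of instance $l\in[0,w)$ is denoted by $(l,a)$. By \eqref{eq:key} and the definition of $\delta_g$,
\begin{align}
&b_g\ge u&&\text{if $g$ is dependent},\label{eq:dep}\\
&r_gb_g\ge wh_g\quad\text{and}\quad(r_g+s)b_g\ge wh_g+su&&\text{if $g$ is self-sufficient}.\label{eq:self}
\end{align}
In particular $u\le w$, because $u=0$ if no group is dependent.

\subsection*{\textbf{Step 2: ASSIGNING symbols to spare checks}}

We first identify the spare checks. If $h_g<r_g$, choose $r_g-h_g$ vectors that complete the columns of $L_g$ indexed by $X_g$ to a basis of $\F_q^r$. With $s$ zeros appended, they are the \textit{local vectors} of group $g$. A group with $h_g\ge r_g$ has no local vectors. Next, let
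\[
W=\{\bx\in\F_q^N:\ \bx\text{ is supported on }F\cup E,\ \ L_g\bx_g=\mathbf 0\text{ for all }g\}.
\]
This space has dimension $\sum_gt_g$. The map $\bx\mapsto\sum_gG_g\bx_g$ is injective on $W$, since $F\cup E$ is correctable. Choose a basis of a complement of its image in $\F_q^s$. With $r$ zeros prepended, these $s-\sum_gt_g$ vectors are the \textit{global vectors}.

A \textit{local slot} of group $g$ is a pair $(l,\bp)$, where $l\in[0,b_g)$ and $\bp$ is a local vector of $g$. A \textit{global slot} is a pair $(l,\bp)$, where $l\in[0,u)$ and $\bp$ is a global vector. The number of global slots is
\[
u\Big(s-\sum_gt_g\Big)=\sum_g(w\delta_g-ut_g),
\]
and every summand is a nonnegative integer. Distribute the global slots so that group $g$ receives $w\delta_g-ut_g$ of them. Self-sufficient groups receive none.

The \textit{items} of group $g$ are the following pairs $(y,l')$ of a node and an instance:
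\begin{itemize}
\item[(a)] $y\in F\cap\Gamma_g$ and $l'\in[b_g,w)$;
\item[(b)] if $g$ is self-sufficient, $y$ is a virtual node of $g$ and $l'\in[b_g,u)$;
\item[(c)] if $g$ is dependent, $y$ lies in a fixed $t_g$-subset of $F\cap\Gamma_g$ and $l'\in[u,b_g)$.
\end{itemize}
Each group has at least as many slots as items. For a self-sufficient group we have $h_g\le r_g$, and \eqref{eq:self} gives
\[
(r_g-h_g)b_g\ \ge\ h_g(w-b_g)+s(u-b_g)^+ .
\]
For a dependent group, $(r_g-h_g)^+=r_g-h_g+t_g$ and $w\delta_g=wh_g-r_gb_g$, so
\[
(r_g-h_g)^+b_g+w\delta_g-ut_g=h_g(w-b_g)+t_g(b_g-u).
\]
Assign the items of each group to distinct slots of that group, and write $(y,l')\mapsto(l,\bp)$ for this assignment.

We always have $l<l'$. For items (a) and (b), this holds because every slot of $g$ has $l<b_g$, by \eqref{eq:dep}. Items (c) exist only if $t_g>0$, in which case all slots of $g$ are global and have $l<u$.

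\subsection*{\textbf{Step 3: COUPLING the instances}}

Let $\pi_g^{(l)}(a)$ be the function $\pi_g(a)$ of $\C_1$ applied to instance $l$, and let $z_y(l,a)$ be the symbol of node $y$ in layer $(l,a)$. The new code $\C_2$ is defined by \eqref{eq:group} and \eqref{eq:tie} with
\begin{equation}\label{eq:couple}
\pi_g(l,a)=\pi_g^{(l)}(a)+\sum_{(y,l')\mapsto(l,\bp)}z_y(l',a)\,\bp ,
\end{equation}
where the sum is over the items of group $g$ assigned to slots of instance $l$. With the lexicographic order on the pairs $(l,a)$, the code $\C_2$ is a lift of $\C_0$ with $w\alpha'$ layers.

We first check that no fault tolerance is lost.

\begin{Theorem}\label{thm:lift}
Every lift of $\C_0$, and in particular $\C_2$, is an LRC that corrects every set correctable in $\C_0$. Thus it is distance-optimal, and it is PMDS if $\C_0$ is.
\end{Theorem}
\begin{proof}
Process the layers in decreasing order. When layer $a$ is reached, $\pi_g(a)$ is known from the higher layers of group $g$. The last $s$ rows of \eqref{eq:group} express $\bv_g(a)$ in terms of $\bc_g(a)$. The remaining equations are the checks \eqref{eq:base} with a known right-hand side. They have $q^K$ solutions, so the lift with $\alpha$ layers has $q^{K\alpha}$ codewords. They also determine the symbols of layer $a$ on any set correctable in $\C_0$. Finally, the same procedure within one group, using only \eqref{eq:group}, restores any $r$ of its nodes.
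\end{proof}

Next, we consider the target task.

\begin{Theorem}\label{thm:target}
In $\C_2$, the sets $R_g=\{(l,a):l<b_g\}$ form a closed plan for $(F,E)$. Each helper in group $g$ has download and access $\beta_g$.
\end{Theorem}
\begin{proof}
Let $\bz$ satisfy the two hypotheses in the definition of a closed plan. We show by downward induction on $a$ that $\bz_g(l,a)=\mathbf 0$ for $l<b_g$, and that $z_y(l,a)=0$ for $y\in F$ and all $l$. By the induction hypothesis, $\pi_g^{(l)}(a)=\mathbf 0$ for $l<b_g$, so only the sum in \eqref{eq:couple} remains. We drop $a$ from the notation and identify an item $(y,l')$ with the symbol $z_y(l')$. For $l<b_g$, the vector $\bc_g(l)$ is supported on $X_g$.

Firstly, let $h_g\le r_g$ and $l<b_g$. By the choice of the local vectors, the first $r$ rows of \eqref{eq:group} force $\bc_g(l)$ and the items in the local slots of $g$ in instance $l$ to vanish. If $g$ is self-sufficient, it follows that all its items vanish. The last $s$ rows then give $\bv_g(l)=\mathbf 0$ for $l<b_g$. Together with the items (b), this shows that
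\begin{equation}\label{eq:vzero}
\bv_g(l)=\mathbf 0\qquad\text{for all self-sufficient $g$ and all }l<u .
\end{equation}

Secondly, let $l<u$. By \eqref{eq:dep}, equation \eqref{eq:group} holds in instance $l$ for every dependent group. Put $\bx_g=\bc_g(l)$ if $g$ is dependent and $\bx_g=\mathbf 0$ otherwise. Then $\bx\in W$. Indeed, $\bx_g=\mathbf 0$ if $h_g\le r_g$, while a group with $h_g>r_g$ has no local slots and so satisfies $L_g\bx_g=\mathbf 0$. Add the last $s$ rows of \eqref{eq:group} over the dependent groups. By \eqref{eq:tie} and \eqref{eq:vzero} the virtual symbols cancel, leaving
\[
\sum_gG_g\bx_g+\sum_{(y,l')\mapsto(l,\bp),\ \bp\text{ global}}z_y(l')\,\bar\bp=\mathbf 0,
\]
where $\bar\bp$ consists of the last $s$ entries of $\bp$. Each global vector occurs at most once. By the choice of these vectors, $\bx=\mathbf 0$ and the items in the global slots of instance $l$ vanish.

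Thirdly, all items are now known to vanish. If $t_g>0$ and $l\in[u,b_g)$, the items (c) show that $\bc_g(l)$ is supported on $|X_g|-t_g=r$ nodes. Since $L_g\bc_g(l)=\mathbf 0$, it vanishes. Hence $\bc_g(l)=\mathbf 0$ and $\bv_g(l)=G_g\bc_g(l)=\mathbf 0$ for all $g$ and all $l<b_g$. The remaining symbols of $F$ are the items (a), which completes the induction.
\end{proof}

Finally, we show that the earlier repair schemes survive. This holds even when the nodes coupled in Step 3 are failed or unavailable in those schemes.

\begin{Theorem}\label{thm:keep}
If $(R_g)$ is a closed plan for a task $(F',E')$ in $\C_1$, then $([0,w)\times R_g)$ is a closed plan for $(F',E')$ in $\C_2$. The downloads and the access are unchanged.
\end{Theorem}
\begin{proof}
Let $\bz$ satisfy the two hypotheses for the sets $[0,w)\times R_g$. We show by downward induction on $l$ that instance $l$ vanishes at $F'$, and that $\bz_g(l,a)=\mathbf 0$ for $a\in R_g$. For $a\in R_g$, the sum in \eqref{eq:couple} involves only entries of $\bz_g(l',a)$ with $l'>l$, and these vanish by the induction hypothesis. Thus instance $l$ satisfies the hypotheses of the closed plan $(R_g)$ in $\C_1$, whose conclusion is the assertion for $l$.
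\end{proof}

\section{Applications and Comparisons}

The first application iterates the transformation to handle all tasks with one code. The second restricts attention to the rebuilding of one node and obtains a much smaller sub-packetization level.

\subsection{Application to All Correctable Erasure Patterns}

If $F\cup E$ is correctable in $\C_0$, then $\sum_gt_g\le s$, as seen in Step 2. Hence $(1,\ldots,1)\in\mathcal P(F,E)$, and the minimum in \eqref{eq:B} is attained at a rational point. So Algorithm \ref{alg} is well defined.

\begin{algorithm}[htbp]
\caption{}\label{alg}
\begin{algorithmic}[1]
\State Let $\C=\C_0$;
\For{every task $(F,E)$ such that $F\cup E$ is correctable in $\C_0$}
\State Choose a rational point $\beta$ attaining the minimum in \eqref{eq:B};
\State Replace $\C$ by the output of the transformation applied to $\C$, $(F,E)$ and $\beta$;
\EndFor
\end{algorithmic}
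\end{algorithm}

\begin{Theorem}\label{thm:main}
Let $\C_0$ be any scalar linear distance-optimal LRC over $\F_q$. Algorithm \ref{alg} outputs a linear LRC $\C$ over $\F_q$ with the following properties.
\begin{itemize}
\item[(i)] Every set correctable in $\C_0$ is correctable in $\C$. In particular, $\C$ is PMDS if $\C_0$ is.
\item[(ii)] Every task $(F,E)$ with $F\cup E$ correctable in $\C_0$ is performed with bandwidth and access $B(F,E)$.
\item[(iii)] If $n-h_g\ge r+s$ for all $g$, then no distance-optimal LRC with the same $\mu,n,r,s$, over any field and with any sub-packetization level, performs this task with a smaller bandwidth. This condition holds for all tasks with $|F|=1$, and for all the tasks in (ii) if $n\ge2(r+s)$.
\end{itemize}
\end{Theorem}
\begin{proof}
Part (i) is Theorem \ref{thm:lift}. Each task obtains a closed plan in its own round by Theorem \ref{thm:target} and retains it by Theorem \ref{thm:keep}, which gives (ii). Part (iii) follows from Theorem \ref{thm:bound}, since $n>r+s$ and a set correctable in $\C_0$ has at most $r+s$ nodes in any group.
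\end{proof}

We now evaluate \eqref{eq:B} in three cases.

\begin{Example}\label{ex:open}
Suppose that $r+1$ nodes of group $0$ are down and that one of them is to be rebuilt, after which the group can be repaired locally. This is the open case of \cite{Holzbaur}. Here $h_0=1$ and $r_0=0$, while $h_g=0$ and $r_g=r$ for $g\neq0$. Then \eqref{eq:key} reads $\beta_0\ge1/s$ and $\beta_g\ge1/(r+s)$, so the optimal bandwidth is \eqref{eq:new}.
\end{Example}

\begin{Example}\label{ex:one}
Let $F$ consist of $h\le r+s$ nodes of group $0$, and let $E=\emptyset$. The constraints are $\beta_0\ge h/(r+s)$ and $\beta_g\ge(h-r\beta_0)^+/(r+s)$ for $g\ne0$. The resulting cost is affine in $\beta_0$ up to $h/r$ and increasing beyond. Therefore
\[
B=\min\left\{\frac{h(n-h)}{r+s}+\frac{hs(N-n)}{(r+s)^2},\ \ (n-h)\min\Big\{1,\frac hr\Big\}+\frac{(h-r)^+(N-n)}{r+s}\right\}.
\]
For $h=1$, it follows that local MSR repair is optimal if and only if $r(N-n)\ge(r+s)(n-1)$.
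\end{Example}

\begin{Example}\label{ex:each}
Let $F$ contain one node of every group, and let $E=\emptyset$. By symmetry and convexity, the $\beta_g$ may be taken equal. Then \eqref{eq:key} gives $\beta_g\ge\mu/(\mu r+s)$, so $B=\mu(N-\mu)/(N-K)$.
\end{Example}

\begin{Remark}
Further rounds can install any finite list of rational points of the polytopes. If $F\subseteq\Gamma_f$ and $h_f\le r_f$, one such point is $\beta_f=h_f/r_f$ with $\beta_g=0$ for $g\ne f$. Installing these points makes every local code an MSR code for all repair degrees. Moreover, the tasks with $|F|=1$ and all $r_g=0$ have the optimal point $\beta_g=1/s$, which is the globally MSR property. So a PMDS code that is both locally and globally MSR exists over every field over which a scalar linear PMDS code exists. If $q=2^m$, expanding each symbol into $m$ bits gives binary array codes with the same properties.
\end{Remark}

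\subsection{Application to the Rebuilding of One Node}

The sub-packetization level in Theorem \ref{thm:main} is a product over exponentially many rounds. When $|F|=1$, one round can serve many tasks. Let $F=\{i\}$ with $i\in\Gamma_f$. As in Example \ref{ex:one}, the minimum in \eqref{eq:B} is attained at one of the points
\begin{align}
\beta_f&=\frac1{r_f},&\beta_g&=0\quad(g\ne f),\label{eq:loc}\\
\beta_f&=\frac1{r_f+s},&\beta_g&=\frac{s}{(r_f+s)(r_g+s)}\quad(g\ne f),\label{eq:glo}
\end{align}
where \eqref{eq:loc} requires $r_f\ge1$. Following \cite{LTT,LTH}, we now let $m$ target nodes share $m$ instances. The coupling is then no longer triangular, so we choose its coefficients generically, as was done for MSR codes in \cite{Sasidharan}.

\begin{Theorem}\label{thm:small}
Let $\mathcal M\subseteq\{1,\ldots,r+s\}$ and $\mathcal R\subseteq\{1,\ldots,r\}$, and put
\[
\alpha=\prod_{\rho\in\mathcal R}(\rho+s)\prod_{m\in\mathcal M}m^{\lceil N/m\rceil}.
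\]
Over every finite extension of $\F_q$ with more than $8N^22^N\alpha$ elements, there is a linear LRC with sub-packetization level $\alpha$ that corrects every set correctable in $\C_0$. For every task $(\{i\},E)$ with $i\in\Gamma_f$, it has a repair scheme whose downloads and access are given by
\begin{itemize}
\item[(i)] \eqref{eq:loc}, if $r_f\in\mathcal M$;
\item[(ii)] \eqref{eq:glo}, if $r_f+s\in\mathcal M$ and $r_g\in\mathcal R\cup\{0\}$ for all $g\ne f$.
\end{itemize}
\end{Theorem}
\begin{proof}
A layer is a tuple of digits, defined as follows. For each $m\in\mathcal M$, partition the $N$ nodes into $\lceil N/m\rceil$ blocks of at most $m$ nodes. Each block has a digit in $[0,m)$, and its nodes have distinct labels in $[0,m)$. A node is \textit{$m$-active} in a layer if this digit equals its label. In addition, each $\rho\in\mathcal R$ has a digit $a_\rho\in[0,\rho+s)$. There are $\alpha$ layers.

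Define the code by \eqref{eq:group} and \eqref{eq:tie}, where $\pi_g(a)$ is the sum of the following terms.
\begin{itemize}
\item For each $m\in\mathcal M$, each $m$-active node $y\in\Gamma_g$ and each $j\in[0,m)$ other than its label, the term $z_y(a')\,\bp_{m,y,j}$. Here $a'$ is $a$ with the digit of the block of $y$ changed to $j$.
\item For each $\rho\in\mathcal R$ with $a_\rho<s$ and each $j\in[s,s+\rho)$, the term $z_y(a')\,\bp'_{\rho,g,j}$. Here $y$ is virtual node number $a_\rho$ of group $g$, and $a'$ is $a$ with $a_\rho$ changed to $j$.
\end{itemize}
Regard the $r+s$ entries of each vector $\bp_{m,y,j}$ and $\bp'_{\rho,g,j}$ as indeterminates. We list submatrices of the system that must have full column rank, and show that each of them does so for some values of the indeterminates.

Firstly, for each group and any $r$ of its nodes, take its equations \eqref{eq:group} and the columns of these nodes and of its virtual nodes. Secondly, for each set correctable in $\C_0$, take all equations and the columns of this set and of all virtual nodes. Both kinds have full column rank when the indeterminates are zero. These conditions give locality and the required erasure correction, and they show that the stored symbols determine the virtual ones. Counting equations shows that the dimension is at least $K\alpha$. It is at most $K\alpha$, because some set of $N-K$ nodes is correctable.

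Thirdly, consider a task as in (ii). Let $m=r_f+s$, and let $U$ be the set of layers in which $i$ is $m$-active. Put $R_g=U$ if $g=f$ or $r_g=0$, and $R_g=\{a\in U:a_{r_g}<s\}$ otherwise. The ratios $|R_g|/\alpha$ are those in \eqref{eq:glo}. Take the equations \eqref{eq:group} for $a\in R_g$ and \eqref{eq:tie} for $a\in U$. In these equations, only terms of node $i$ change the digit that defines $U$, and only terms of virtual nodes change a digit $a_\rho$. Hence a stored node of $\Gamma_g$ other than $i$ occurs only in layers of $R_g$, and a virtual node occurs only in layers of $U$. After the downloads, the unknowns are thus all symbols of $i$, the symbols of $E\cap\Gamma_g$ in $R_g$, and the virtual symbols in $U$. The repair succeeds if their columns are independent.

To make them independent, for each $g\ne f$ with $r_g\geq1$ let the $r_g$ vectors $\bp'_{r_g,g,j}$ be local vectors of group $g$, as in Step 2. The $r-r_f+1$ columns of $\binom{L_f}{G_f}$ indexed by $\{i\}\cup(E\cap\Gamma_f)$ are independent, since $\C_0$ is distance-optimal. Let the $m-1$ vectors $\bp_{m,i,j}$ complete them to a basis of $\F_q^{r+s}$. Set all other indeterminates to zero, and consider the homogeneous system. For $g\ne f$, the equations of group $g$ force its unknown stored symbols to vanish, and give $\bv_g(a)=\mathbf 0$ for all $a\in U$. Then \eqref{eq:tie} gives $\bv_f(a)=\mathbf 0$ on $U$. The equations of group $f$ now force all remaining unknowns to vanish.

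For a task as in (i), take $m=r_f$, define $U$ in the same way, and use only the equations \eqref{eq:group} of group $f$ on $U$. The unknowns are all symbols of $i$, and the symbols in $U$ of $E\cap\Gamma_f$ and of the virtual nodes of $f$. Their columns are independent when the $r_f-1$ vectors $\bp_{m,i,j}$ are local vectors of group $f$ and all other indeterminates are zero.

We have listed at most $\mu2^n+2^N+2N2^N\le4N2^N$ submatrices. Each has a maximal minor that is a nonzero polynomial over $\F_q$. Its degree is at most the total number of equations, which is $(\mu(r+s)+s)\alpha\le2N\alpha$. The product of these minors is a nonzero polynomial of degree less than the field size, so it is nonzero at some point. This point gives the code.
\end{proof}

Take $\mathcal M=\{s\}$, $\mathcal R=\{r\}$ and a PMDS base code. The result is a globally MSR PMDS code that also attains \eqref{eq:new}, with optimal access and
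\[
\alpha=(r+s)\,s^{\lceil N/s\rceil}.
\]
With the largest choices of $\mathcal M$ and $\mathcal R$, every task with $|F|=1$ is performed optimally, and $\log\alpha=O(N)$ for fixed $r$ and $s$.

\subsection{Comparisons With Locally and Globally MSR Codes}

\begin{itemize}
\item \textbf{The bandwidth is smaller.} Table \ref{tab} compares the optimal values with the globally MSR repair of \cite{Holzbaur} in Example \ref{ex:open}. For the other two tasks, it compares them with local MSR repair \cite{Kamath,Rawat,Holzbaur}, which costs $(n-1)/r$ per node.

\item \textbf{Any base code can be used.} The globally MSR construction of \cite{Holzbaur} relies on Gabidulin codes, and hence on large fields. Theorem \ref{thm:main} keeps the field of the base code, which may be any scalar linear PMDS code or a Tamo--Barg code \cite{TamoBarg} with these parameters.

\item \textbf{The exponent in Theorem \ref{thm:small} is nearly optimal.} A linear MDS array code with $K$ systematic nodes, $s$ parity nodes and optimal access from all surviving nodes has $\alpha\ge s^{(K-1)/s}$ \cite{TWB}. By puncturing, this bound applies to every linear globally MSR PMDS code with optimal access. For $s\ge2$ and $\mu\to\infty$, the logarithm of $(r+s)s^{\lceil N/s\rceil}$ exceeds that of the bound by a factor tending to $n/(n-r)$.
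\end{itemize}

\begin{table}[htbp]
\centering
\caption{Repair bandwidth in units of the node size, rounded to two decimals}\label{tab}
\begin{tabular}{|c||c|c||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{One of $r+1$ failures in a group}&\multicolumn{2}{c||}{A single failure}&\multicolumn{2}{c|}{One failure in every group}\\
$(\mu,n,r,s)$&Globally MSR&Optimal&Locally MSR&Optimal&Locally MSR&Optimal\\
\hline\hline
$(2,7,1,2)$&5.50&4.83&6.00&3.56&12.00&6.00\\ \hline
$(4,12,2,2)$&19.50&13.50&5.50&5.50&22.00&17.60\\ \hline
$(4,14,1,3)$&17.00&14.50&13.00&11.13&52.00&29.71\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

We have determined how much the surviving local parities can contribute to global repair in PMDS codes and distance-optimal LRCs with $n>r+s$. Applying a generic transformation to the virtual nodes as well as the failed ones yields, for $n\ge2(r+s)$, a single code with optimal bandwidth and access for every erasure pattern that the base code corrects. Three questions remain open. Our lower bound does not cover tasks with $n-h_g<r+s$ for some group. Our model excludes tasks in which more than $r$ nodes of a group are unavailable without being rebuilt. Finally, we do not know whether optimal repair of all patterns is possible with a sub-packetization level that is only exponential in $N$.

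\begin{thebibliography}{99}
\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \textit{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Gopalan} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \textit{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Kamath} G. M. Kamath, N. Prakash, V. Lalitha, and P. V. Kumar, ``Codes with local regeneration and erasure correction,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{TamoBarg} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Blaum} M. Blaum, J. L. Hafner, and S. Hetzler, ``Partial-MDS codes and their application to RAID type of architectures,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{GHJY} P. Gopalan, C. Huang, B. Jenkins, and S. Yekhanin, ``Explicit maximally recoverable codes with locality,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
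\bibitem{Rawat} A. S. Rawat, O. O. Koyluoglu, N. Silberstein, and S. Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Holzbaur} L. Holzbaur, S. Puchinger, E. Yaakobi, and A. Wachter-Zeh, ``Partial MDS codes with regeneration,'' \textit{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{Gligoroski} D. Gligoroski, K. Kralevska, R. E. Jensen, and P. Simonsen, ``Repair duality with locally repairable and locally regenerating codes,'' in \textit{Proc. IEEE DataCom}, 2017.
\bibitem{Cai} H. Cai, Y. Miao, M. Schwartz, and X. Tang, ``Repairing schemes for Tamo--Barg codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 71, 2025.
\bibitem{LTT} J. Li, X. Tang, and C. Tian, ``A generic transformation to enable optimal repair in MDS codes for distributed storage systems,'' \textit{IEEE Trans. Inf. Theory}, vol. 64, no. 9, pp. 6257--6267, 2018.
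\bibitem{LTH} J. Li, X. Tang, and C. Hollanti, ``A generic transformation for optimal node repair in MDS array codes over $\mathbf F_2$,'' arXiv:1901.06067.
\bibitem{Piggyback} K. V. Rashmi, N. B. Shah, and K. Ramchandran, ``A piggybacking design framework for read- and download-efficient distributed storage codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{YeBarg} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \textit{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{YeBargCoop} M. Ye and A. Barg, ``Cooperative repair: Constructions of optimal MDS codes for all admissible parameters,'' arXiv:1801.09665.
\bibitem{Maturana} F. Maturana and K. V. Rashmi, ``Locally repairable convertible codes: Erasure codes for efficient repair and conversion,'' in \textit{Proc. IEEE ISIT}, 2023.
\bibitem{ShiFang} H. Shi and W. Fang, ``Tight bandwidth lower bounds and optimal constructions of locally repairable convertible codes in the global split regime,'' arXiv:2606.26742.
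\bibitem{Sasidharan} B. Sasidharan, G. K. Agarwal, and P. V. Kumar, ``A high-rate MSR code with polynomial sub-packetization level,'' in \textit{Proc. IEEE ISIT}, 2015.
\bibitem{TWB} I. Tamo, Z. Wang, and J. Bruck, ``Access versus bandwidth in codes for storage,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\end{thebibliography}
\end{document}
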